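\documentclass[prd,amsmath,amssymb,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TB}{T_{\mathrm B}}
\newcommand{\TS}{T_{\mathrm S}}
\newcommand{\pB}{\pi_{\mathrm B}}
\newcommand{\pS}{\pi_{\mathrm S}}
\newcommand{\Os}{O_{\!*}}

\begin{document}

\title{Binary black hole or cosmic string: The joint law of the Bayes factors and the limit of burst model classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the joint distribution, over Gaussian noise realizations and at large signal-to-noise ratio $\rho$, of the Bayes factors obtained when a binary black hole signal is analyzed as a binary and as a cosmic string burst. This comparison has so far been explored with injections. For any signal with a nondegenerate best-fitting string, we prove that the correlation of the two log Bayes factors tends to the fitting factor. The sharp frequency cutoff of the string templates adds a positive random term of order $\rho^{2/3}$ to the log evidence of the wrong model. This term is absent from the standard Laplace estimates, and we give its coefficient and limiting distribution. We show that no classifier can avoid it, by determining to three orders the best significance at which any test can exclude the string family. A statistic built from the binary evidence and the string matched filter attains this limit, and it gives a valid p-value at every $\rho$. In contrast, the posterior predictive check recently proposed for this problem gives the wrong model a p-value that tends to $1/2$.
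\end{abstract}

\maketitle

\section{Introduction}

The heaviest binary black hole (BBH) mergers observed by the LIGO-Virgo-KAGRA network leave only a few gravitational-wave (GW) cycles in band. Their origin must therefore be tested against other burst sources, in particular cusps and kinks on cosmic strings~\cite{DV}. Bayesian comparisons of this kind have been made for simulated signals~\cite{Divakarla}, for GW190521~\cite{GW190521} and for GW231123~\cite{Cuceu25}.

The broadest study we know of is that of Cuceu and Bizouard~\cite{Basilic}. With their \textsc{Basilic} pipeline, they analyzed ten binaries at a signal-to-noise ratio (SNR) of 6, each in one hundred noise realizations. They measured confusion by the correlation $r$ between the BBH and cusp log Bayes factors. It rose from $0.39$ to $0.87$ with total mass, and from $0.61$ to $0.78$ when low aligned spins were replaced by high anti-aligned ones. For inconclusive events they proposed a posterior predictive check (PPC), followed by a waveform match criterion. Such a campaign leaves open which property of the waveform $r$ measures, how well the best possible classifier would perform, and whether the PPC can reject the wrong model.

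Existing methods do not settle these questions. Analytic estimates relate the Bayes factor to the fitting factor, up to an Occam term logarithmic in the SNR~\cite{Cornish,Vallisneri,DelPozzo,Seymour}. They assume smooth templates, whereas the string templates in use end at a sharp, adjustable frequency. Mandel \emph{et al.}~\cite{Mandel} showed that such a cutoff changes parameter estimation, working with the noise-free likelihood. The usual distinguishability criterion~\cite{Lindblom} compares just two waveforms. Recent calibrations of Bayes factors use neural estimators~\cite{Gottel} or the relation between their distributions under the two hypotheses~\cite{Barsode}; they describe a given statistic rather than the best one.

In this paper we answer the three questions at large SNR, with no restriction on masses or spins beyond a nondegeneracy condition. We obtain the joint law of the two Bayes factors, and use it to prove matching upper and lower bounds on the significance available to any test. Both contain a term of order $\rho^{2/3}$ that favors the string hypothesis.

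Several ingredients come from statistics. Cube-root behavior~\cite{KimPollard} of the estimated position of a jump fitted to a smooth signal is known~\cite{Banerjee}, and the white-noise treatment of Chernoyarov, Kutoyants and Trifonov~\cite{CKT} is the closest to ours. The maximum of Brownian motion minus a parabola is a known correction to the maxima of random processes~\cite{Daniels,Janson}. Our p-value is an instance of universal inference~\cite{Wasserman}. PPCs are known to be conservative~\cite{Robins}, and their limits in GW population studies are examined in Ref.~\cite{Miller}. To our knowledge, the new results are the joint expansion of the evidences, the optimal significance together with its attainment, and the limit of the PPC for this nonregular model.

Section~\ref{sec:setup} defines the statistics and the string models, and Sec.~\ref{sec:case} lists our assumptions. The results are stated in Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:discussion}, and Sec.~\ref{sec:conclusion} summarizes them. Appendix~\ref{app:event} treats a single event and Appendix~\ref{app:proofs} contains the proofs. The work is entirely analytic.

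\section{Burst Bayesian inference with sharp cutoffs}\label{sec:setup}

\subsection{Model selection and checking}

We consider two detectors $I\in\{\mathrm H,\mathrm L\}$ with independent, stationary Gaussian noise $n$ and known power spectral densities (PSDs) $S_I$. Frequency is treated as continuous, and
\begin{equation}
\ip{a}{b}=4\,\Re\sum_I\int_{f_{\rm low}}^\infty
\frac{\tilde a_I(f)\tilde b_I^*(f)}{S_I(f)}\,df .
\end{equation}
The variables $\ip{a}{n}$ are centered Gaussians with covariance $\ip{a}{b}$. Given data $d$, the log likelihood ratio of a waveform $s$ against noise is
\begin{equation}
\ell_s(d)=\ip{s}{d}-\tfrac12\|s\|^2 .
\end{equation}
A model is a normalized prior on waveforms, $\pB$ for binaries and $\pS$ for strings. Its natural log Bayes factor against noise is
\begin{equation}
T_k(d)=\ln\int e^{\ell_s(d)}\,\pi_k(ds),\qquad k\in\{\mathrm B,\mathrm S\}.
\end{equation}

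The PPC~\cite{Gelman} proposed in Ref.~\cite{Basilic} draws $s$ from the posterior and adds fresh noise $n'$. For the string model it reports
\begin{equation}
p^{\rm ppc}=\Pr\left[\TS(s+n')\ge \TS(d)\mid d\right].
\label{eq:ppc}
\end{equation}

\subsection{Cosmic string models}

For any sky position and polarization angle, the string templates of Refs.~\cite{Divakarla,Cuceu25,Basilic} have the form
\begin{equation}
\tilde s_I(f)=c_I\,f^{-q}e^{-2\pi i f t_I}\,\mathbf 1\{f\le F\},
\label{eq:template}
\end{equation}
with real coefficients $(c_{\rm H},c_{\rm L})\propto(\cos\chi,\sin\chi)$. The index $q$ is $4/3$ for cusps, $5/3$ for kinks and $2$ for kink-kink collisions.

We collect the smooth parameters in $y=(t_{\rm H},t_{\rm L}-t_{\rm H},\chi)$, adding $q$ if it is free. The pair $\theta=(y,F)$ ranges over a compact box $\Theta$, in which $\chi$ covers a full period and $f_{\rm low}<F_{\min}\le F\le F_{\max}$. We write $s=a\,e(\theta)$ with $\|e(\theta)\|=1$ and $a\ge0$, and call the set of these waveforms $\mathcal S$. The matched-filter output and its maximum are
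\begin{equation}
z(\theta)=\ip{e(\theta)}{d},\qquad \hat z=\max_\Theta z(\theta).
\end{equation}
The family is closed under a change of sign. Hence $|z(\theta)|\le\hat z$, and $\max_{\mathcal S}\ell_s=\hat z^2/2$.

\subsection{Tests of the string hypothesis}

A test is a function $\phi(d)\in[0,1]$ giving the probability of declaring that the event is not a string. A threshold on a Bayes factor, on a PPC or on the output of a neural network is of this form. For a BBH signal $h$ of SNR $\rho$ and a miss probability $\beta$, let
\begin{equation}
\alpha_*(\rho,\beta)=\inf_{\phi:\ \E_h\phi\ge1-\beta}\ \sup_{s\in\mathcal S}\E_s\phi ,
\end{equation}
where $\E_s$ averages over $d=s+n$. This is the smallest achievable worst-case probability of wrongly excluding a string. The infimum includes tests designed with full knowledge of $h$.

The test we recommend does not require that knowledge. It uses
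\begin{equation}
D=\TB-\tfrac12\hat z^2,\qquad p=\min\{1,e^{-D}\},
\label{eq:D}
\end{equation}
and involves no prior on strings.

\section{Case study: a BBH signal fitted by strings}\label{sec:case}

Let $d=h+n$ with $h=\rho u$ and $\|u\|=1$. The shape $u$ is fixed, and it may include precession, higher modes or eccentricity. We define the overlap, the fitting factor and the residual SNR by
\begin{equation}
\mu(\theta)=\ip{u}{e(\theta)},\quad m=\max_\Theta\mu,\quad
\Delta=\rho\sqrt{1-m^2}.
\end{equation}
Our first assumption concerns the waveform and the detectors.

\begin{itemize}
\item[(A1)] The overlap has a unique maximum at an interior point $\theta_*=(y_*,F_*)$, with negative definite Hessian. The PSDs are bounded above and away from zero on $[f_{\rm low},F_{\max}]$. They and $\tilde u_I$ are continuously differentiable near $F_*$.
\end{itemize}

We center the range of $\chi$ on its best-fitting value and put $e_*=e(\theta_*)$. The smoothness in (A1) makes $\mu$ twice continuously differentiable near $\theta_*$. Uniqueness and the sign symmetry give $m>0$. Since $e_*$ jumps at $F_*$ and $u$ does not, $m<1$.

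Let $g_F$ be the template~\eqref{eq:template} with $y=y_*$, fixed coefficients $c_I$ and cutoff $F$, and let $v(F)=\|g_F\|^2$. We replace $F$ by
\begin{equation}
x=\ln\left[v(F)/v(F_*)\right]
\end{equation}
and measure $y$ from $y_*$, so that $\theta=(y,x)$ and $\theta_*=0$. With $\Gamma=-\nabla^2\mu(0)$, define
\begin{equation}
\gamma=1/(\Gamma^{-1})_{xx},\qquad \kappa=m\,\gamma^{-1/3}.
\end{equation}
Thus $\gamma$ is the curvature of the overlap along the cutoff, after the other parameters have been optimized. Both $m$ and $\kappa$ are noise-free quantities.

The priors need only avoid excluding the relevant waveforms. We let them depend on $\rho$, so that their amplitude range can contain the signal. We assume that the following hold for all large $\rho$, with a fixed $K$ and a fixed neighborhood $U$ of $\theta_*$.

\begin{itemize}
\item[(A2)] $\pB\{s:\|s-h\|\le1\}\ge\rho^{-K}$.
\item[(A3)] For every $\theta\in U$ and $a\in[m\rho/2,2\rho]$, the cell
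$\{(a',\theta'):|a'-a|\le\frac12,\ |\theta'-\theta|\le\rho^{-4}\}$
has $\pS$-probability at least $\rho^{-K}$.
\end{itemize}

These conditions hold for a smooth BBH approximant, shape priors with positive continuous densities, and power-law amplitude priors extending to, say, $3\rho$. Parameters fixed at their injected values are also allowed in (A2). For the PPC alone we need one more condition, which power laws also satisfy.

\begin{itemize}
\item[(A4)] On the range in (A3), the conditional amplitude density obeys $|\partial_a\ln\pS(a\mid\theta)|\le K/\rho$.
\end{itemize}

We write $R=\Os(b)$ if $\E|R|^j\le C_jb^j$ for every $j\ge1$ and all large $\rho$. The standard normal distribution function is $\Phi$, and $\zeta_\beta=\Phi^{-1}(1-\beta)$. Finally, for a two-sided standard Brownian motion $W$, let
\begin{equation}
M=\max_{x\in\mathbb R}\left[W(x)-\tfrac12x^2\right].
\end{equation}
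Its mean is $\bar M=0.99619\ldots$~\cite{Daniels,Janson}.

\section{Results}\label{sec:results}

We begin with the distribution that an injection campaign samples. Let $X=\ip{u}{n}$ and $Y=\ip{e_*}{n}$. These are standard normal variables with correlation $m$.

\begin{theorem}\label{thm:joint}
Under (A1)--(A3), as $\rho\to\infty$,
\begin{align}
\TB&=\tfrac12\rho^2+\rho X+\Os(\ln\rho),\label{eq:TB}\\
\TS&=\tfrac12m^2\rho^2+m\rho Y+\kappa\rho^{2/3}M_\rho+\Os(\rho^{1/3}).\label{eq:TS}
\end{align}
Here $M_\rho\ge0$ is independent of $(X,Y)$, and it converges to $M$ in distribution and in all moments.
\end{theorem}

By this independence and the Cauchy-Schwarz inequality, $\mathrm{Var}\,\TB=\rho^2$, $\mathrm{Var}\,\TS=m^2\rho^2$ and $\mathrm{Cov}(\TB,\TS)=m^2\rho^2$, each up to $O(\rho^{4/3})$. The correlation studied in Ref.~\cite{Basilic} is therefore
\begin{equation}
r=m+O(\rho^{-2/3}),
\label{eq:r}
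\end{equation}
and the regression slope of $\TS$ on $\TB$ tends to $m^2$. Neither limit depends on the priors. The correlation persists at SNRs where the models are easily separated, so it measures waveform similarity and not the probability of confusion.

The mean log Bayes factor between the two models is
\begin{equation}
\E(\TB-\TS)=\tfrac12\Delta^2-\kappa\bar M\rho^{2/3}+o(\rho^{2/3}).
\label{eq:mean}
\end{equation}
The first term is the familiar one~\cite{Cornish,DelPozzo}, for which a Laplace approximation would give a remainder $O(\ln\rho)$. The second term arises because each increase of the cutoff admits independent noise. The matched filter is then locally a Brownian motion in $x$, and the string model selects its highest peak. This gain eventually exceeds every logarithmic Occam penalty.

Next, we ask whether a better classifier could remove the new term. Comparing $h$ with the nearest string $m\rho e_*$ alone, the Neyman-Pearson lemma gives
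\begin{equation}
\alpha_*\ge\Phi(\zeta_\beta-\Delta).
\label{eq:twopoint}
\end{equation}
This is the two-waveform criterion in terms of error rates. It implies $\ln(1/\alpha_*)\le\Delta^2/2-\zeta_\beta\Delta+O(\ln\rho)$. Our main result shows that this bound cannot be reached, and identifies the true limit.

\begin{theorem}\label{thm:limit}
(i) Under (A1), for fixed $\beta\in(0,1)$ and $\rho\to\infty$,
\begin{equation}
\ln\frac1{\alpha_*}=\tfrac12\Delta^2-\zeta_\beta\Delta
-\kappa\bar M\rho^{2/3}+o(\rho^{2/3}).
\label{eq:limit}
\end{equation}
(ii) For every prior $\pB$ fixed in advance and every string $s\in\mathcal S$, of any SNR, the statistic~\eqref{eq:D} satisfies $\Pr_s(p\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.

(iii) Under (A1) and (A2), this statistic attains the limit: there are thresholds $\alpha_\rho$ with the expansion~\eqref{eq:limit} such that $\Pr_h(p\le\alpha_\rho)\ge1-\beta$.
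\end{theorem}

The optimal error probability thus exceeds the bound~\eqref{eq:twopoint} by a factor that grows faster than any power of $\rho$. No fixed trials factor can account for it. For two simple hypotheses, by comparison, the third term of the corresponding expansion is logarithmic~\cite{Tan}.

Equation~\eqref{eq:limit} also gives the smallest SNR at which error probabilities $(\alpha,\beta)$ are achievable. Since $\ln(1/\alpha)=\zeta_\alpha^2/2+O(\ln\zeta_\alpha)$, that SNR satisfies $(\Delta-\zeta_\beta)^2=\zeta_\alpha^2+[2\kappa\bar M+o(1)]\rho^{2/3}$. As $\alpha\to0$ at fixed $\beta$,
\begin{equation}
\rho_{\min}\sqrt{1-m^2}=\zeta_\alpha+\zeta_\beta
+\frac{\kappa\bar M+o(1)}{[(1-m^2)\,\zeta_\alpha]^{1/3}} .
\end{equation}

Finally, we apply the PPC to the same data.

\begin{theorem}\label{thm:ppc}
Under (A1), (A3) and (A4), the p-value~\eqref{eq:ppc} of the string model converges in probability to $1/2$ as $\rho\to\infty$.
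\end{theorem}

This holds however poor the fitting factor is. A replicated data set contains a string with the SNR that the string model recovered from $d$, so it reproduces the observed evidence. The unfitted part of the signal plays no role. For a loud BBH the check therefore accepts the string model, in either tail, with probability tending to one. On the same data, Eq.~\eqref{eq:D} gives $\ln p\sim-\Delta^2/2$.

\section{Discussion}\label{sec:discussion}

The size of the new term can be bounded from the spectrum near the best-fitting cutoff. Let $\eta=d\ip{u}{g_F}/dv$ be the local in-phase amplitude of the signal relative to the string, and let $\nu=-d\ln\eta/dx$ at $x=0$. From $\mu(0,x)=\ip{u}{g_F}/\sqrt v$ we obtain $\partial_x\mu=\sqrt v\,\eta-\mu/2$. This vanishes at the maximum, and a second derivative gives $\Gamma_{xx}=m(2\nu-1)/4$. Since $\gamma\le\Gamma_{xx}$,
\begin{equation}
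\kappa\ge\left(\frac{4m^2}{2\nu-1}\right)^{1/3}.
\end{equation}

As a solvable example, take equal PSDs, fixed $q$, and a string $g$ with interior $y$, both $c_I\neq0$ and cutoff $F_{\max}$. Normalize it so that $v(F_{\max})=1$, suppose that $v(F_{\min})<2/3$, and let $\tilde u=\sqrt3\,[1-v(f)]\,\tilde g$. Any change of $y$ lowers the overlap, quadratically near the maximum and with no cross term in $x$. At fixed $y$, $\mu=\sqrt{3v}\,(1-v/2)$ peaks at $v=2/3$. Thus (A1) holds, with $m^2=8/9$, $\gamma=3m/4$ and $\kappa\simeq1.06$. The two terms of Eq.~\eqref{eq:mean} have sizes $24.5$ and $8.0$ at $\rho=21$, and $2.0$ and $3.5$ at $\rho=6$. The correction is not small at present SNRs.

To the order of Theorems~\ref{thm:joint} and~\ref{thm:limit}, masses and spins enter only through $m$ and $\kappa$. This suggests a common reading of the trends in Ref.~\cite{Basilic}. The phase of a string is linear in frequency, so the curved phase of a chirp reduces $m$. Both a larger mass and anti-aligned spins~\cite{Campanelli} shorten the chirp in band, and should therefore raise $m$ and $r$. This is an interpretation, as we have not evaluated $m$ for a BBH approximant. It can be checked by repeating the campaign at higher SNR and comparing with Eq.~\eqref{eq:r}.

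For an event with an inconclusive Bayes factor, our results support the following procedure.
\begin{enumerate}
\item \textbf{Calibrated comparison:} Report $p$ from Eq.~\eqref{eq:D} in place of the PPC. Use the global maximum $\hat z$ or an upper bound on it, since the loudest posterior sample is only a lower bound. Maximizing over several spectral indices tests them all at once.
\item \textbf{Attainable significance:} If $p$ is not small, compute $\Delta$ for the BBH posterior samples. Where $\Delta<\zeta_\alpha+\zeta_\beta$, Eq.~\eqref{eq:twopoint} shows that no method achieves error probabilities $(\alpha,\beta)$. For loud signals, Eq.~\eqref{eq:limit} gives the sharper limit.
\end{enumerate}

There are three main limitations. First, Theorem~\ref{thm:limit}(ii) and Eq.~\eqref{eq:twopoint} hold at every SNR, but the other results are asymptotic. Their error constants depend on the waveform and are large when two distinct strings fit almost equally well. We claim no numerical accuracy for them at $\rho=6$, where $p$ may also be quite conservative. Second, the $\rho^{2/3}$ term relies on the sharp cutoff. The fitted $x$ fluctuates on the scale $(\gamma\rho)^{-2/3}$, and we expect the term to stop growing once this falls below the width of a frequency bin or of a smooth roll-off. For a 4~s segment and a 50~Hz band, a rough estimate puts the effect of binning at $\rho\gtrsim10^3$. Third, we assume Gaussian noise with a known PSD, which excludes glitches and calibration errors.

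\section{Conclusion}\label{sec:conclusion}

We have derived the large-SNR joint law of the BBH and cosmic string Bayes factors for any signal with a nondegenerate best-fitting string. The correlation measured by injection campaigns converges to the fitting factor. The adjustable cutoff raises the log evidence of the string model by $\kappa\bar M\rho^{2/3}$ on average.

The same term limits every test of the string family. The ratio of the BBH evidence to the maximum string likelihood attains this limit and gives a valid p-value at all SNRs. A PPC based on the signal-versus-noise Bayes factor, on the other hand, fails to reject the string model even for an arbitrarily loud binary.

\appendix

\section{Single event example: GW231123}\label{app:event}

For GW231123, Ref.~\cite{Cuceu25} reports $\log_{10}\mathcal{BF}=82.13$ for the BBH model, so that $\TB=189.1$. The recovered SNRs are $14.66$, $13.59$ and $12.41$ for the cusp, kink and kink-kink models, with upper uncertainties of at most $0.2$. If the global maximum over the three families satisfies $\hat z\le15$, then
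\begin{equation}
D\ge76.6,\qquad p<10^{-33}.
\end{equation}
This bound covers all three families and needs no string prior. It is only an illustration: we have not computed $\hat z$, and we treat the noise as Gaussian and the BBH prior as chosen before the event.

\section{Proofs}\label{app:proofs}

Below, $c$ and $C$ are positive constants independent of $\rho$, and $C$ may change from line to line.

\subsection{Evidence of a correct model}

If $d=s+n$, then $\ell_{s'}-\ell_s=\ip{s'-s}{n}-\|s'-s\|^2/2$, whose exponential has mean one. For any prior $\pi$ with log Bayes factor $T$, it follows that
\begin{equation}
\E_s\,e^{T-\ell_s}=1 .
\label{eq:unit}
\end{equation}

\begin{lemma}\label{lem:true}
If $\pi\{s':\|s'-s\|\le1\}\ge\rho^{-K}$, then
\[
T(s+n)=\tfrac12\|s\|^2+\ip{s}{n}+\Os(\ln\rho),
\]
with constants that depend only on $K$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:unit} and Markov's inequality give $\Pr(T-\ell_s>t)\le e^{-t}$. For the lower bound, restrict the prior to the ball and let $\bar s$ be its conditional mean. By Jensen's inequality,
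\[
T-\ell_s\ge-K\ln\rho-\tfrac12+\ip{\bar s-s}{n}.
\]
The last term is a centered Gaussian of variance at most one.
\end{proof}

\subsection{The maximum of the matched filter}

We use four properties of the templates, valid on $\Theta$:
\begin{gather}
\|e(y,x)-e(y',x)\|\le C|y-y'|,\label{eq:lip}\\
\|e(\theta)-e(\theta')\|^2\le C|\theta-\theta'|,\label{eq:holder}\\
\ip{e(0,x)}{e(0,x')}=\exp(-|x-x'|/2),\label{eq:ou}\\
c|\theta|^2\le m-\mu(\theta)\le C|\theta|^2.\label{eq:quad}
\end{gather}
The first holds because the templates are smooth in $y$ on a bounded band, and their norms before normalization are bounded away from zero. For the second, moving the cutoff adds a piece of squared norm at most $C|F-F'|$, and the map $F\mapsto x$ is bi-Lipschitz. The third is the standard overlap of nested string templates~\cite{Siemens}, which follows from $\ip{g_F}{g_{F'}}=v(\min\{F,F'\})$. The fourth follows from Taylor's theorem near $0$, and from uniqueness and compactness elsewhere.

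We also use Kolmogorov's criterion (Ref.~\cite{RevuzYor}, Theorem I.2.1) in the following form. A centered Gaussian process on a fixed cube, with increment variance at most $C|\theta-\theta'|$, has a continuous version. Its H\"older constant of exponent $1/3$ has all moments bounded in terms of $C$ and the cube. A process on $\Theta$ extends to any cube by nearest-point projection onto $\Theta$, which preserves the increment bound.

\begin{lemma}\label{lem:max}
Under (A1), every maximizer $\hat\theta$ of $z$ is $\Os(\rho^{-2/3})$, and
\begin{equation}
\hat z=m\rho+Y+(\gamma\rho)^{-1/3}M_\rho+\Os(\rho^{-2/3}),
\label{eq:zhat}
\end{equation}
where $M_\rho$ has the properties stated in Theorem~\ref{thm:joint}.
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the orthogonal complement of $u$ and $e_*$. Define
\begin{align*}
N(\theta)&=\ip{e(\theta)-e_*}{n},\\
N'(\theta)&=\ip{\Pi(e(\theta)-e_*)}{n},
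\end{align*}
and put $J=\rho(\mu-m)+N$ and $J'=\rho(\mu-m)+N'$. Then $z=m\rho+Y+J$, and $J'$ is independent of $(X,Y)$. We set
\[
M_\rho=(\gamma\rho)^{1/3}\max_\Theta J',\qquad \epsilon=\rho^{-2/3}.
\]

\emph{Localization.} Both $N$ and $N'$ vanish at $0$, and by Eq.~\eqref{eq:holder} their increment variances are at most $C|\theta-\theta'|$. Kolmogorov's criterion applied to $R^{-1/2}N(Rw)$ and $R^{-1/2}N'(Rw)$ gives
\[
G(R):=\sup_{|\theta|\le R}(|N|+|N'|)=\Os(R^{1/2}),
\]
uniformly in $R>0$. Splitting $\Theta$ into dyadic shells and using Minkowski's inequality,
\begin{align*}
Q&:=\sup_\Theta\frac{|N|+|N'|}{\epsilon^{1/2}(1+|\theta|/\epsilon)}\\
&\le\sum_{j\ge0}2^{1-j}\epsilon^{-1/2}G(2^j\epsilon)=\Os(1).
\end{align*}
With $\theta=\epsilon w$, Eq.~\eqref{eq:quad} now gives
\[
\rho^{1/3}J(\epsilon w)\le-c|w|^2+Q(1+|w|),
\]
and the same bound holds for $J'$. Both functions vanish at $0$, so all their maximizers satisfy
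\begin{equation}
|w|\le1+2Q/c .
\label{eq:loc}
\end{equation}
Hence $\hat\theta=\Os(\epsilon)$ and $0\le M_\rho=\Os(1)$.

\emph{Decoupling.} The inner products of $e(\theta)-e_*$ with $u$ and $e_*$ are $\mu(\theta)-m$ and $-\|e(\theta)-e_*\|^2/2$. Both are $O(|\theta|)$. Since $u$ and $e_*$ are linearly independent,
\begin{equation}
\|(1-\Pi)(e(\theta)-e_*)\|\le C|\theta| .
\label{eq:proj}
\end{equation}
Therefore $|J-J'|\le C|\theta|(|X|+|Y|)$. Evaluating this at the maximizers of $J$ and of $J'$, and using Eq.~\eqref{eq:loc}, gives $\max J-\max J'=\Os(\epsilon)$. This proves Eq.~\eqref{eq:zhat}.

\emph{Limit.} Write $w=(w_y,w_x)$ and fix a bounded cube of such points. On it,
\[
\rho^{4/3}[\mu(\epsilon w)-m]\to-\tfrac12w^{\mathsf T}\Gamma w
\]
uniformly. By Eqs.~\eqref{eq:lip}, \eqref{eq:ou} and~\eqref{eq:proj}, the increments of $\epsilon^{-1/2}N'(\epsilon w)$ have standard deviation
\[
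\left[\frac{2-2\exp(-\epsilon|w_x-w_x'|/2)}{\epsilon}\right]^{1/2}+O(\epsilon^{1/2}),
\]
which tends to $|w_x-w_x'|^{1/2}$. The covariances thus converge to those of $W(w_x)$. Kolmogorov's criterion and the Arzel\`a-Ascoli theorem give tightness. Hence $\rho^{1/3}J'(\epsilon w)$ converges in distribution, in the uniform norm on the cube, to $W(w_x)-w^{\mathsf T}\Gamma w/2$.

This limit tends to $-\infty$ almost surely as $|w|\to\infty$. By Eq.~\eqref{eq:loc}, the maximizers at finite $\rho$ lie in a large cube with probability uniformly close to one. The global maxima therefore converge in distribution as well. Maximizing the limit over $w_y$ leaves $W(w_x)-\gamma w_x^2/2$. By Brownian scaling with $w_x=\gamma^{-2/3}x$, its maximum is distributed as $\gamma^{-1/3}M$. Thus $M_\rho\to M$ in distribution, and the moments converge because $M_\rho=\Os(1)$.
\end{proof}

\subsection{Evidence of the string model}

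\begin{lemma}\label{lem:occam}
Under (A1) and (A3), $0\le\hat z^2/2-\TS=\Os(\ln\rho)$.
\end{lemma}

\begin{proof}
The inequality holds because $\ell_s\le\hat z^2/2$ on $\mathcal S$. Let $\Lambda=\Os(1)$ be the H\"older constant of $N$. Suppose first that $\hat\theta\in U$ and $\hat z\in[m\rho/2,2\rho]$. On the cell of (A3) centered at $(\hat z,\hat\theta)$, Eq.~\eqref{eq:holder} gives
\[
z(\theta')\ge\hat z-C\rho^{-1}-\Lambda\rho^{-4/3}.
\]
The log likelihood ratio on this cell is therefore
\[
a'z(\theta')-\tfrac12a'^2\ge\tfrac12\hat z^2-C(1+\Lambda),
\]
so that $\hat z^2/2-\TS\le K\ln\rho+C(1+\Lambda)$.

By Lemma~\ref{lem:max} and Markov's inequality, the remaining event has probability $O(\rho^{-j})$ for every $j$. There we use the cell centered at $(m\rho,0)$ and $|z|\le\hat z$, which give
\[
\tfrac12\hat z^2-\TS\le K\ln\rho+C(\rho+\hat z)^2=\Os(\rho^2).
\]
By the Cauchy-Schwarz inequality, this event contributes $o(1)$ to every moment.
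\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Equation~\eqref{eq:TB} is Lemma~\ref{lem:true} with $s=h$. Squaring Eq.~\eqref{eq:zhat} gives
\begin{equation}
\tfrac12\hat z^2=\tfrac12m^2\rho^2+m\rho Y+\kappa\rho^{2/3}M_\rho+\Os(\rho^{1/3}),
\label{eq:zsq}
\end{equation}
and Lemma~\ref{lem:occam} then gives Eq.~\eqref{eq:TS}.
\end{proof}

\subsection{Optimal significance}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For $s\in\mathcal S$ we have $D\le\TB-\ell_s$. Hence $\E_se^D\le1$ by Eq.~\eqref{eq:unit}, and Markov's inequality proves (ii).

Now take $\pS$ uniform on $[0,3\rho]\times\Theta$, which satisfies (A3), and let $D_0=\ell_h-\TS$. Let $\pB$ satisfy (A2); for part (i), the point mass at $h$ will do. The variable $Z=(X-mY)/\sqrt{1-m^2}$ is standard normal and independent of $M_\rho$. By Eqs.~\eqref{eq:TB}, \eqref{eq:TS} and~\eqref{eq:zsq}, both $D$ and $D_0$ have the form
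\[
V=\tfrac12\Delta^2+\Delta Z-\kappa\rho^{2/3}M_\rho+R,\qquad R=\Os(\rho^{1/3}).
\]
For real $b$, put $\lambda_b=\Delta^2/2-\zeta_\beta\Delta+b\rho^{2/3}$. The sixth moment of $R$ gives $\Pr(|R|>\rho^{1/2})=O(\rho^{-1})$. Up to this error, conditioning on $M_\rho$ places $\Pr_h(V\le\lambda_b)$ between the two values
\[
\E\,\Phi\!\left(-\zeta_\beta+
\frac{(b+\kappa M_\rho)\rho^{2/3}\pm\rho^{1/2}}{\Delta}\right).
\]
We expand $\Phi$ to first order. The remainder is $O(\rho^{-2/3})$, because $\Phi''$ and $\E M_\rho^2$ are bounded. Since $\E M_\rho\to\bar M$,
\begin{equation}
\Pr\nolimits_h(V\le\lambda_b)=\beta+
\frac{\Phi'(\zeta_\beta)\,(b+\kappa\bar M)+o(1)}{\sqrt{1-m^2}\;\rho^{1/3}} .
\label{eq:quantile}
\end{equation}

\emph{Attainment.} Fix $b<-\kappa\bar M$ and reject the string family when $D>\lambda_b$. By Eq.~\eqref{eq:quantile}, the miss probability is below $\beta$ for large $\rho$. By (ii), no string is rejected with probability above $e^{-\lambda_b}$. Hence $\ln(1/\alpha_*)\ge\lambda_b$.

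\emph{Converse.} Fix $b>-\kappa\bar M$ and let $\phi$ be any test with $\E_h\phi\ge1-\beta$. We apply the usual change of measure~\cite{Tan} to the mixture of strings:
\begin{align*}
\sup_{s\in\mathcal S}\E_s\phi&\ge\int\E_s\phi\;\pS(ds)=\E_h\left[\phi\,e^{-D_0}\right]\\
&\ge e^{-\lambda_b}\left[\Pr\nolimits_h(D_0\le\lambda_b)-\beta\right].
\end{align*}
By Eq.~\eqref{eq:quantile}, the last bracket is at least a positive constant times $\rho^{-1/3}$ for large $\rho$. Hence $\ln(1/\alpha_*)\le\lambda_b+O(\ln\rho)$.

Letting $b\to-\kappa\bar M$ from both sides proves (i). For (iii), take $\alpha_\rho=e^{-\lambda_{b}}$ with $b=b(\rho)$ increasing to $-\kappa\bar M$ slowly enough that the attainment step applies at each large $\rho$.
\end{proof}

\subsection{The posterior predictive check}

\begin{proof}[Proof of Theorem~\ref{thm:ppc}]
Put $L=\ln\rho$ and $\xi=a-z(\theta)$, so that $\ell_s=z(\theta)^2/2-\xi^2/2$. Let $A$ be the set of $(a,\theta)$ with
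\[
z(\theta)>0,\qquad \hat z^2-z(\theta)^2\le L^2,\qquad|\xi|\le L .
\]
With probability tending to one, $\hat z\ge L$. Then $\ell_s\le(\hat z^2-L^2)/2$ outside $A$, where for $z(\theta)\le0$ we use $\ell_s\le0$. The posterior mass outside $A$ is thus at most $\exp(\hat z^2/2-\TS-L^2/2)$. By Lemma~\ref{lem:occam}, it tends to zero in probability.

On $A$ we have $\hat z-z(\theta)\le L^2/\hat z$, and Eq.~\eqref{eq:quad} gives
\[
c\rho|\theta|^2\le z(0)-z(\theta)+N(\theta)\le L^2/\hat z+\sup_\Theta|N| .
\]
With probability tending to one, $A$ therefore lies in the range covered by (A3) and (A4). Given $\theta$, the posterior density of $\xi$ on $[-L,L]$ is proportional to $e^{-\xi^2/2}\,\pS(z(\theta)+\xi\mid\theta)$. By (A4), the second factor is constant up to a relative error $O(L/\rho)$. The posterior law of $\xi$ hence converges to the standard normal law in total variation, in probability.

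Now fix $s=a\,e(\theta)$ in $A$. By Eq.~\eqref{eq:holder}, every waveform in its cell of (A3) lies within distance $1/2+C/\rho\le1$ of $s$. Lemma~\ref{lem:true} then gives, uniformly on $A$,
\[
\TS(s+n')=\tfrac12a^2+aZ'+\Os(L).
\]
Here $Z'=\ip{e(\theta)}{n'}$ is standard normal and independent of $(s,d)$. We subtract $\TS(d)=\hat z^2/2+\Os(L)$ and use $(a^2-z(\theta)^2)/2=a\xi-\xi^2/2$. The result is
\[
\frac{\TS(s+n')-\TS(d)}{a}=Z'+\xi+\delta,
\]
where $\delta$ is of order $L^2/\rho$ in probability. The conditional law of the right side given $d$ converges, in probability, to a centered normal law of variance two. The probability that it is nonnegative therefore tends to $1/2$.
\end{proof}

\end{document}
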